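\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Rb}{\mathbb R}
\newcommand{\Xb}{\mathbb X}
\newcommand{\PP}{\mathbb P}
\newcommand{\Nc}{\mathcal N}
\newcommand{\eps}{\varepsilon}

\title{An elementary proof of the optimal bounds for \\
Square-Root Lasso and Square-Root Slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Derumigny \cite{D} proved that, in sparse linear regression with Gaussian noise of unknown variance, the Square-Root Lasso and the Square-Root Slope reach the minimax rate $(s/n)\log(p/s)$, with tuning parameters that do not depend on the confidence level. We give a short, self-contained proof of both theorems. The noise is controlled by one explicit change of variables in the Gaussian integral, so that neither the deviation theorem of Bellec, Lecu\'e and Tsybakov nor the Gaussian concentration inequality behind it is needed. One deterministic argument then covers both estimators and all the error norms. The numerical assumptions are weaker than the original ones, and all constants are explicit.
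\end{abstract}

\noindent{\bf MSC:} Primary 62J07; secondary 62C20, 60E15.

\section{Introduction}

Derumigny \cite[Theorems 3.1 and 6.1]{D} showed that two convex programs attain the minimax rate of sparse linear regression without knowledge of the noise level. With $n$ observations, $p$ covariates and at most $s\le p/2$ non-zero coefficients, this rate is $(s/n)\log(p/s)$. The first program is the Square-Root Lasso of Belloni, Chernozhukov and Wang \cite{BCW}, equivalent to the Scaled Lasso of Sun and Zhang \cite{SZ}. The second is the Square-Root Slope of Stucky and van de Geer \cite{SvdG}, which uses the penalty of Bogdan et al.\ \cite{Bog} and is tuned without knowing $s$. The proof in \cite{D} has two parts.
\begin{enumerate}[(i)]
\item The stochastic term is bounded by quoting Theorem 4.1 of Bellec, Lecu\'e and Tsybakov \cite{BLT}. That theorem rests on tail estimates for order statistics, a dyadic union bound that controls a median, and Gaussian concentration around the median, which comes from the isoperimetric inequality.
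\item The deterministic part uses both a comparison of objective values and the subdifferential optimality conditions. It is done separately for each estimator, with two cases each time.
\end{enumerate}

Related work also relies on concentration of measure. The concentration step of (i) is extended to general penalties in \cite{BLT2}. Bellec and Tsybakov \cite{BT} shorten it by applying concentration to the prediction error itself, but they treat the squared loss with known variance and obtain no estimation bounds. Minsker, Ndaoud and Wang \cite{MNW} study a robust Square-Root Slope, for sub-Gaussian random designs and with unspecified constants in the tuning parameters.

We replace both parts. For (i), we write the standardized noise as $r+\nabla\Phi(r)$, where $\Phi$ is an explicit sum of exponentials. The density of $r$ can be written down, and it shows that $\Phi(r)$ and $|\nabla\Phi(r)|_2$ are both small with high probability. The first fact produces the weights $\sqrt{\log(2p/j)}$, and the second produces the confidence term. For (ii), we regard the $l_1$ norm as a sorted norm with equal weights and use only the comparison of objective values. Apart from calculus, the tools are the Markov, H\"older and rearrangement inequalities.

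Several ingredients are borrowed. Changing variables by $x\mapsto x+\nabla\Phi(x)$ and bounding the Jacobian by $e^{\Delta\Phi}$ is the computation in Cordero-Erausquin's transport proofs of Gaussian inequalities \cite{CE}; see also the monotone shifts in \cite{UZ}. Here the map is explicit, so no transport theory is involved. Order statistics are controlled through exponential moments in \cite{BLT}, and the inequality we use to bound all of them by one sum appears in the appendix of \cite{MNW}. The bound on the difference of penalties is that of \cite[Lemma A.1]{BLT}, and the linearization of the square-root loss is standard \cite{BCW,G,D}. What we add is the choice of a potential $\Phi$, scaled by the confidence level, that yields the whole noise bound at once, together with the merged deterministic argument.

Section \ref{sec:frame} fixes the notation. The two theorems are stated and compared with those of \cite{D} in Sections \ref{sec:lasso} and \ref{sec:slope}; Remark \ref{rem:log} records a correction that the statements printed in \cite{D} need when $s$ is close to $p$. Section \ref{sec:proofs} contains the proofs. We do not revisit the Lepski-type procedure or the algorithms of \cite{D}.

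\section{The framework}\label{sec:frame}

We write $|\cdot|_q$ for the $l_q$ norm, $|v|_0$ for the size of the support of $v$, and $|v|_{(1)}\ge\dots\ge|v|_{(p)}$ for the ordered absolute values of the entries of $v\in\Rb^p$. The canonical basis of $\Rb^p$ is $(e_j)$, and $\|z\|_n:=|z|_2/\sqrt n$ for $z\in\Rb^n$. We observe
\[
Y=\Xb\beta^*+\eps,\qquad \eps\sim\Nc(0,\sigma^2I_n),
\]
where $\beta^*\in\Rb^p$ and $\sigma>0$ are unknown. The design $\Xb\in\Rb^{n\times p}$ is deterministic. As in \cite{D}, it is normalized throughout by
\begin{equation}\label{eq:norm}
\|\Xb e_j\|_n\le1,\qquad j=1,\dots,p.
\end{equation}
Given weights $\lambda_1\ge\dots\ge\lambda_p>0$, let $|v|_*:=\sum_{j=1}^p\lambda_j|v|_{(j)}$ and
\begin{equation}\label{eq:est}
\hat\beta\in\arg\min_{\beta\in\Rb^p}\big(\|Y-\Xb\beta\|_n+|\beta|_*\big).
\end{equation}
This is the Square-Root Slope $\hat\beta^{SQS}$. If all the weights equal $\lambda$, then $|\cdot|_*=\lambda|\cdot|_1$ and we get the Square-Root Lasso $\hat\beta^{SQL}$. All the results hold for every minimizer. We fix $s\in\{1,\dots,p\}$ and put
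\[
\Lambda:=\Big(\sum_{j=1}^s\lambda_j^2\Big)^{1/2}.
\]

\section{Optimal rates for the Square-Root Lasso}\label{sec:lasso}

The assumption on the design is the Strong Restricted Eigenvalue condition of \cite{BLT}.

\medskip\noindent
$SRE(s,c_0)$ {\bf condition:}
\[
\kappa:=\min\Big\{\frac{\|\Xb v\|_n}{|v|_2}\ :\ v\ne0,\ |v|_1\le(1+c_0)\sqrt s\,|v|_2\Big\}>0 .
\]
Taking $v=e_1$ shows that $\kappa\le1$.

\begin{theorem}\label{th:lasso}
Suppose that $SRE(s,5/3)$ holds, and let $\lambda=\gamma\sqrt{\log(2p/s)/n}$, where
\begin{equation}\label{eq:condL}
\gamma\ge20\qquad\text{and}\qquad\frac sn\log\frac{2p}s\le\frac{\kappa^2}{4\gamma^2}.
\end{equation}
Let $|\beta^*|_0\le s$ and $e^{-n/(4\gamma^2)}\le\delta_0<1$. With probability at least $1-\delta_0-2e^{-n/24}$, for all $q\in[1,2]$,
\begin{align}
\|\Xb(\hat\beta^{SQL}-\beta^*)\|_n&\le6\gamma\sigma\max\bigg(\frac1\kappa\sqrt{\frac sn\log\frac{2p}s}\,,\ \sqrt{\frac{\log(1/\delta_0)}n}\bigg),\label{eq:Lpred}\\
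|\hat\beta^{SQL}-\beta^*|_q&\le16\gamma\sigma\max\bigg(\frac{s^{1/q}}{\kappa^2}\sqrt{\frac1n\log\frac{2p}s}\,,\ \frac{s^{1/q-1}\log(1/\delta_0)}{\sqrt{n\log(2p/s)}}\bigg).\label{eq:Lq}
\end{align}
\end{theorem}

Since $\kappa\le1$, the value $\delta_0=(s/(2p))^s$ is allowed by (\ref{eq:condL}), and it makes the first term of each maximum the larger one.

\begin{cor}
In the setting of Theorem \ref{th:lasso}, with probability at least $1-(s/(2p))^s-2e^{-n/24}$,
\[
\|\Xb(\hat\beta^{SQL}-\beta^*)\|_n\le\frac{6\gamma\sigma}\kappa\sqrt{\frac sn\log\frac{2p}s},\qquad
|\hat\beta^{SQL}-\beta^*|_q\le\frac{16\gamma\sigma}{\kappa^2}s^{1/q}\sqrt{\frac1n\log\frac{2p}s}.
\]
\end{cor}

The hypotheses of \cite[Theorem 3.1]{D} imply ours: they ask for $\gamma\ge16+4\sqrt2>20$ and have $9/256$ in place of $1/4$ in (\ref{eq:condL}). The conclusion there has $1+e^2$ in place of $2$ in the probability, and $\kappa^{-2}$ in place of $\kappa^{-1}$ in (\ref{eq:Lpred}). The range of confidence levels is the same.

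\begin{remark}\label{rem:log}
The prediction bound for the Square-Root Lasso and the bounds for the Square-Root Slope are printed in \cite{D} with $\log(p/s)$ in the first term. The proofs there give $\log(2p/s)$ and $\log(2ep/s)$ respectively, and these are the forms we prove for every $s$. If $s\le p/2$, then $\log(2ep/s)\le4\log(p/s)$ and the printed forms follow. They also follow for $s\le\theta p$ with any fixed $\theta<1$, on replacing $4$ by $1+\log(2e)/\log(1/\theta)$. A restriction of this kind is necessary: when $s/p\to1$, no estimator satisfies the printed prediction bounds (Section \ref{sec:edge}).
\end{remark}

\section{Optimal rates for the Square-Root Slope}\label{sec:slope}

For general weights, the assumption is the Weighted Restricted Eigenvalue condition of \cite{BLT}.

\medskip\noindent
$WRE(s,c_0)$ {\bf condition:}
\[
\kappa':=\min\Big\{\frac{\|\Xb v\|_n}{|v|_2}\ :\ v\ne0,\ |v|_*\le(1+c_0)\Lambda|v|_2\Big\}>0 .
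\]
Again $\kappa'\le1$. For equal weights, this is the $SRE(s,c_0)$ condition.

\begin{theorem}\label{th:slope}
Let $\lambda_j=\gamma\sqrt{\log(2p/j)/n}$ for $j=1,\dots,p$. Suppose that $WRE(s,c_0)$ holds for some $c_0\ge5/3$, and that
\begin{equation}\label{eq:condS}
\gamma\ge20\qquad\text{and}\qquad\frac sn\log\frac{2ep}s\le\frac{\kappa'^2}{4\gamma^2}.
\end{equation}
Let $|\beta^*|_0\le s$ and $e^{-n/(4\gamma^2)}\le\delta_0<1$. With probability at least $1-\delta_0-2e^{-n/24}$,
\begin{align*}
\|\Xb(\hat\beta^{SQS}-\beta^*)\|_n&\le6\gamma\sigma\max\bigg(\frac1{\kappa'}\sqrt{\frac sn\log\frac{2ep}s}\,,\ \sqrt{\frac{\log(1/\delta_0)}n}\bigg),\\
|\hat\beta^{SQS}-\beta^*|_*&\le16\gamma^2\sigma\max\bigg(\frac1{\kappa'^2}\,\frac sn\log\frac{2ep}s\,,\ \frac{\log(1/\delta_0)}n\bigg),\\
|\hat\beta^{SQS}-\beta^*|_2&\le6\gamma\sigma\max\bigg(\frac1{\kappa'^2}\sqrt{\frac sn\log\frac{2ep}s}\,,\ \frac{\log(1/\delta_0)}{\sqrt{sn\log(2p/s)}}\bigg).
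\end{align*}
\end{theorem}

As before, we may take $\delta_0=(s/(2p))^s$.

\begin{cor}
In the setting of Theorem \ref{th:slope}, with probability at least $1-(s/(2p))^s-2e^{-n/24}$, the three bounds hold with each maximum replaced by its first term.
\end{cor}

The hypotheses of \cite[Theorem 6.1]{D} are again stronger than ours: $c_0=20$, $\gamma\ge16+4\sqrt2$, and $1/256$ in place of $1/4$ in (\ref{eq:condS}). That theorem, read as in Remark \ref{rem:log}, therefore follows.

\section{Proofs}\label{sec:proofs}

\subsection{Preliminary lemmas}

The first lemma takes the place of \cite[Theorem 4.1]{BLT}.

\begin{lemma}\label{lem:noise}
Let $t>0$. With probability at least $1-e^{-t}$, for all $u\in\Rb^p$,
\[
\frac1n\langle\eps,\Xb u\rangle\le2\sigma\sum_{j=1}^p\sqrt{\frac{\log(2p/j)}n}\,|u|_{(j)}+\sigma\sqrt{\frac{6t}n}\,\|\Xb u\|_n .
\]
\end{lemma}

\begin{proof}
Let $a_j:=\Xb e_j/\sqrt n$, so that $|a_j|_2\le1$ by (\ref{eq:norm}). On $\Rb^n$, consider the smooth convex function
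\[
\Phi(x):=\frac{3t}p\sum_{j=1}^pe^{y_j},\qquad\text{where }y_j=y_j(x):=\frac{\langle a_j,x\rangle^2}4 .
\]
For each $z\in\Rb^n$, the equation $x+\nabla\Phi(x)=z$ has exactly one solution, namely the minimizer of the strictly convex and coercive function $\frac12|x-z|_2^2+\Phi(x)$. The Jacobian matrix $I_n+\nabla^2\Phi$ is positive definite, so $x\mapsto x+\nabla\Phi(x)$ is a diffeomorphism of $\Rb^n$. We can thus define random vectors $r$ and $h$ by
\[
\eps/\sigma=r+h,\qquad h=\nabla\Phi(r).
\]
Let $\varphi$ be the standard Gaussian density on $\Rb^n$. Since $\det(I_n+H)\le e^{\operatorname{tr}H}$ for positive semidefinite $H$, the density of $r$ satisfies
\[
\varphi\big(x+\nabla\Phi(x)\big)\det\big(I_n+\nabla^2\Phi(x)\big)\le\varphi(x)\,e^{-W(x)},
\]
where $W(x):=\frac12|\nabla\Phi(x)|_2^2+\langle x,\nabla\Phi(x)\rangle-\Delta\Phi(x)$. Integrating over $\{W>t\}$ gives
\[
\PP\big(W(r)>t\big)\le e^{-t}.
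\]
By direct differentiation,
\begin{align*}
\langle x,\nabla\Phi(x)\rangle-\Delta\Phi(x)
&=\frac{3t}p\sum_{j=1}^p\Big(2y_j-|a_j|_2^2\big(y_j+\tfrac12\big)\Big)e^{y_j}\\
&\ge\frac{3t}p\sum_{j=1}^p\big(y_j-\tfrac12\big)e^{y_j}\ \ge\ \Phi(x)-5t .
\end{align*}
The last step uses $(\frac32-y)e^y\le e^{1/2-y}e^y=\sqrt e<\frac53$. Hence, on the event $\{W(r)\le t\}$,
\[
\tfrac12|h|_2^2+\Phi(r)\le6t .
\]
As $\Phi\ge3t$, this gives $|h|_2^2\le6t$. It also gives $\Phi(r)\le6t$, so the numbers $g_i:=\langle a_i,r\rangle$ satisfy
\[
j\exp\big(|g|_{(j)}^2/4\big)\le\sum_{i=1}^p\exp(g_i^2/4)\le2p,\qquad j=1,\dots,p,
\]
that is, $|g|_{(j)}\le2\sqrt{\log(2p/j)}$. The lemma follows, because by rearrangement and Cauchy--Schwarz
\[
\frac{\langle\eps,\Xb u\rangle}{\sigma\sqrt n}=\langle g,u\rangle+\frac{\langle h,\Xb u\rangle}{\sqrt n}\le\sum_{j=1}^p|g|_{(j)}|u|_{(j)}+|h|_2\,\|\Xb u\|_n.\qedhere
\]
\end{proof}

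The second lemma is the usual Chernoff bound for a $\chi^2$ variable.

\begin{lemma}\label{lem:chi}
With probability at least $1-2e^{-n/24}$, we have $\frac45\sigma\le\|\eps\|_n\le\frac54\sigma$.
\end{lemma}

\begin{proof}
For $a>0$, the variable $\exp\big((1-a^{-2})|\eps|_2^2/(2\sigma^2)\big)$ has mean $a^n$. By Markov's inequality, $\PP(\|\eps\|_n\le a\sigma)$ for $a<1$ and $\PP(\|\eps\|_n\ge a\sigma)$ for $a>1$ are at most $e^{-n\psi(a)}$, where $\psi(a):=(a^2-1)/2-\log a$. Both $\psi(4/5)$ and $\psi(5/4)$ exceed $0.043>1/24$.
\end{proof}

\subsection{A bound common to both estimators}

\begin{prop}\label{prop:main}
Let $\gamma\ge20$, $\kappa_0>0$, $t>0$ and $|\beta^*|_0\le s$. Suppose that
\begin{enumerate}[(a)]
\item $\lambda_j\ge\gamma\sqrt{\log(2p/j)/n}$ for $j=s,\dots,p$;
\item $\|\Xb v\|_n\ge\kappa_0|v|_2$ whenever $|v|_*\le\frac83\Lambda|v|_2$;
\item $R:=\max\big(\Lambda/\kappa_0,\ \gamma\sqrt{t/n}\big)\le\frac12$.
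\end{enumerate}
Then, on the intersection of the events of Lemmas \ref{lem:noise} and \ref{lem:chi}, the error $u:=\hat\beta-\beta^*$ of the estimator (\ref{eq:est}) satisfies
\[
\|\Xb u\|_n\le6\sigma R,\qquad|u|_*\le16\sigma R^2,\qquad\Lambda|u|_2\le6\sigma R^2 .
\]
\end{prop}

\begin{proof}
Set
\[
M:=\max\big(\Lambda|u|_2,\ R\|\Xb u\|_n\big),\qquad Z:=\frac{\langle\eps,\Xb u\rangle}{n\|\eps\|_n}.
\]

\noindent\emph{Step 1: the noise term.}
By (a) and the monotonicity of the weights, $\sqrt{\log(2p/j)/n}$ is at most $\lambda_j/\gamma$ for $j\ge s$, and at most $\lambda_j/\gamma+\sqrt{\log(s/j)/n}$ for $j<s$. Moreover,
\begin{equation}\label{eq:sum}
\sum_{j=1}^s\log(s/j)=\log(s^s/s!)\le s .
\end{equation}
Lemma \ref{lem:noise} and Cauchy--Schwarz therefore give
\[
\frac1n\langle\eps,\Xb u\rangle\le\frac\sigma\gamma\Big(2|u|_*+2\gamma\sqrt{s/n}\,|u|_2+\sqrt6\,R\|\Xb u\|_n\Big).
\]
Each of the last two terms in the parentheses is at most $\frac83M$, since $\Lambda\ge\sqrt s\,\lambda_s\ge\gamma\sqrt{(s/n)\log2}\ge\frac34\gamma\sqrt{s/n}$ and $\sqrt6\le\frac83$. Also $\sigma/\gamma\le\|\eps\|_n/16$ by Lemma \ref{lem:chi}. Thus
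\begin{equation}\label{eq:Z}
Z\le\tfrac18|u|_*+\tfrac13M .
\end{equation}

\noindent\emph{Step 2: comparison of the objective values.}
Label the coordinates so that $|\beta^*_1|\ge\dots\ge|\beta^*_s|$, $\beta_j^*=0$ for $j>s$, and $|u_{s+1}|\ge\dots\ge|u_p|$. For $j>s$, at most $j-1$ entries of $u$ exceed $|u_j|$ in absolute value, so $|\hat\beta_j|=|u_j|\ge|u|_{(j)}$. We have $|\beta^*|_*=\sum_{j\le s}\lambda_j|\beta_j^*|$ and, by rearrangement, $|\hat\beta|_*\ge\sum_j\lambda_j|\hat\beta_j|$. Comparing $\hat\beta$ with $\beta^*$ in (\ref{eq:est}), we get
\begin{align}
\|\eps-\Xb u\|_n-\|\eps\|_n\le|\beta^*|_*-|\hat\beta|_*
&\le\sum_{j\le s}\lambda_j|u_j|-\sum_{j>s}\lambda_j|u|_{(j)}\notag\\
&\le M-\sum_{j>s}\lambda_j|u|_{(j)} .\label{eq:basic}
\end{align}

\noindent\emph{Step 3: linearizing (\ref{eq:basic}).}
By Cauchy--Schwarz, $\|\eps-\Xb u\|_n\ge\langle\eps,\eps-\Xb u\rangle/(n\|\eps\|_n)=\|\eps\|_n-Z$. So (\ref{eq:basic}) gives $\sum_{j>s}\lambda_j|u|_{(j)}\le M+Z$. The first $s$ terms of $|u|_*$ add up to at most $\Lambda|u|_2\le M$, hence $|u|_*\le2M+Z$. Together with (\ref{eq:Z}), this yields
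\begin{equation}\label{eq:cone}
|u|_*\le\tfrac83M\qquad\text{and}\qquad Z\le\tfrac23M .
\end{equation}
If $M=\Lambda|u|_2$, then (b) applies to $u$, and $M\le(\Lambda/\kappa_0)\|\Xb u\|_n\le R\|\Xb u\|_n$. So we always have
\[
M=R\|\Xb u\|_n .
\]

\noindent\emph{Step 4: squaring (\ref{eq:basic}).}
Dropping the sum in (\ref{eq:basic}) leaves $\|\eps-\Xb u\|_n\le\|\eps\|_n+M$. We square this, and then use (\ref{eq:cone}), $\|\eps\|_n\le\frac54\sigma$ and $R\le\frac12$:
\[
\|\Xb u\|_n^2\le2\|\eps\|_n(Z+M)+M^2\le\tfrac{25}6\sigma R\,\|\Xb u\|_n+\tfrac14\|\Xb u\|_n^2 .
\]
Hence $\|\Xb u\|_n\le\frac{50}9\sigma R\le6\sigma R$ and $M\le6\sigma R^2$. The other two bounds follow from $|u|_*\le\frac83M$ and $\Lambda|u|_2\le M$.
\end{proof}

In the next two proofs we take $t=\log(1/\delta_0)$. The event in Proposition \ref{prop:main} then has probability at least $1-\delta_0-2e^{-n/24}$, and the lower bound on $\delta_0$ says that $\gamma\sqrt{t/n}\le\frac12$.

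\subsection{Proof of Theorem \ref{th:lasso}}

Here $|\cdot|_*=\lambda|\cdot|_1$ and $\Lambda=\lambda\sqrt s$. Condition (a) is clear, (b) is $SRE(s,5/3)$ with $\kappa_0=\kappa$, and (c) follows from (\ref{eq:condL}). The first bound of Proposition \ref{prop:main} is (\ref{eq:Lpred}). By the other two, $|u|_1$ and $\sqrt s\,|u|_2$ are both at most $16\sigma R^2/\lambda$. H\"older's inequality gives
\[
|u|_q\le|u|_1^{2/q-1}|u|_2^{2-2/q}\le16\sigma s^{1/q-1}\frac{R^2}\lambda=16\sigma s^{1/q-1}\max\Big(\frac{s\lambda}{\kappa^2},\ \frac{\gamma^2t}{n\lambda}\Big),
\]
which is (\ref{eq:Lq}). \qed

\subsection{Proof of Theorem \ref{th:slope}}

Condition (a) holds with equality, and (b) holds with $\kappa_0=\kappa'$ because $1+c_0\ge\frac83$. By (\ref{eq:sum}),
\[
\gamma^2\,\frac sn\log\frac{2p}s\le\Lambda^2\le\gamma^2\,\frac sn\log\frac{2ep}s ,
\]
so (c) follows from (\ref{eq:condS}). Proposition \ref{prop:main} bounds the three errors by $6\sigma R$, $16\sigma R^2$ and $6\sigma\max\big(\Lambda/\kappa'^2,\ \gamma^2t/(n\Lambda)\big)$. Inserting the two estimates of $\Lambda$ gives the theorem. \qed

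\subsection{Proof of the last claim of Remark \ref{rem:log}}\label{sec:edge}

This subsection is not used in the proofs above. Fix $\gamma$ and $\delta_0=1/4$, and let $s\to\infty$ with $s/p\to1$; for instance, $s=p$. Take $\Xb^T\Xb=nI_p$, so that $\kappa=\kappa'=1$. Choose $n$ so large that the hypotheses of \cite{D} hold and $(1+e^2)e^{-n/24}\le1/4$. A prediction bound with $\log(p/s)$ would give a number $\rho=o(\sqrt s)$ such that, for every $s$-sparse $\beta^*$, the event $|\hat\beta-\beta^*|_2\le\rho\sigma/\sqrt n$ has probability at least $1/2$.

Now draw the first $s$ coordinates of $\beta^*$ from $\Nc(0,(\sigma^2/n)I_s)$ and set the others to zero. Given $Y$, these coordinates are Gaussian with covariance $(\sigma^2/(2n))I_s$. Bounding their density by its maximum, we see that any ball of radius $\rho\sigma/\sqrt n$ has conditional probability at most $\rho^s/\Gamma(s/2+1)$. This tends to $0$, which is a contradiction whatever the estimator $\hat\beta$. \qed

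\end{document}
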